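\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{extension}{Extension}
\newtheorem*{bennett}{Bennett's Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Homogeneous locally conical spaces]{A short proof of the Ancel--Bellamy theorem on homogeneous locally conical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54H15; Secondary 54E52, 57S05}

\begin{abstract}
We give a short proof of the following result of Ancel and Bellamy.
\begin{theorem}
Let $X$ be a separable metric space that is homogeneous and locally conical. Then $X$ is countable dense homogeneous. If, in addition, $X$ is connected and is not a $1$-manifold, then $X$ is strongly $n$-homogeneous for every $n \geq 2$.
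\end{theorem}
\noindent The proof uses neither Effros' theorem nor a comparison of two cone structures. It also settles a question left open in their paper.
\begin{extension}
For complete $X$, the Theorem remains true when cones over non-compact spaces are allowed.
\end{extension}
\end{abstract}

\maketitle

\section{Introduction}

We begin with the terminology of the Theorem.

\begin{definition}
A space is \emph{locally conical} if it is covered by open sets each of which is homeomorphic to the open cone over some compact space.
\end{definition}

\begin{definition}
A space $X$ is \emph{strongly $n$-homogeneous} if, whenever $p_1,\dots,p_n$ are distinct points and $q_1,\dots,q_n$ are distinct points, some homeomorphism of $X$ sends $p_i$ to $q_i$ for all $i$. For $n=1$ we say that $X$ is \emph{homogeneous}. A separable space is \emph{countable dense homogeneous} if its homeomorphisms act transitively on its countable dense subsets.
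\end{definition}

Both conclusions of the Theorem come from a local property.

\begin{definition}
For an open set $W \subset X$, let $H(W)$ be the group of homeomorphisms of $X$ that fix every point of $X-W$. The space $X$ is \emph{strongly locally homogeneous} if it has a basis of open sets $W$ such that $H(W)$ acts transitively on $W$.
\end{definition}

The Theorem is the main result of \cite{AB}, where it is applied to homogeneous suspensions and to the Bing--Borsuk Conjecture. Ancel and Bellamy reach strong local homogeneity in two stages. First, an infinite construction of Eilenberg--Mazur type moves the vertex of one cone to the vertex of another, provided that the cones are suitably interlaced. (Their appendix has a second construction, related to work of Brown \cite{Br} and Kwun \cite{K}.) Next, they topologize the homeomorphism group and obtain interlaced cones from Ancel's version \cite{A} of Effros' theorem \cite{E}. A further argument, which reroutes paths, shows that finite sets do not separate the space.

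Our proof of strong local homogeneity needs one geometric fact: every point of a cone can be pushed toward the vertex. The Baire category theorem reverses this, and shows that the vertex can be pushed toward every point. A back-and-forth argument, in which cones play no part, then turns dense orbits into transitivity. The only other result we quote in proving the Theorem is a classical theorem of Bennett \cite{Be}, which is used just as in \cite{AB}.

Several ingredients have earlier sources. A category argument followed by successive corrections is the pattern of the usual proofs of Effros' theorem; see \cite{A} and \cite{vM}. Here we apply that pattern to the groups $H(W)$, making the supports small, so that no topology on a group is needed. The construction in Lemma 2 is in the tradition of \cite{Br}, \cite{K} and the appendix of \cite{AB}. Density of the orbits of the groups $H(W)$ is a familiar hypothesis in Rubin's reconstruction theory \cite{R}. The radial push appears in \cite{AB}, as does the idea of trading the vertex for another point, which we use in Lemma 3. The passage from strong local homogeneity to strong $n$-homogeneity is standard; see \cite{Ba}.

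\section{Locally conical spaces}

Throughout this section $X$ is a nonempty homogeneous locally conical separable metric space. We write $H(W)x$ for the orbit $\{h(x) : h \in H(W)\}$. Note that each element of $H(W)$ maps $W$ onto itself, and that $H(W) \subset H(W')$ when $W \subset W'$.

\begin{definition}
An \emph{open cone neighborhood} is an open set $U \subset X$ that has been identified with $(Y \times (0,\infty])/(Y \times \{\infty\})$ for a nonempty compact space $Y$. We call $Y$ the \emph{base}, and the collapsed point the \emph{vertex}.
\end{definition}

\noindent (If the one-point cone over the empty set is admitted and occurs in $X$, then $X$ is discrete and the Theorem is trivial.) We record three elementary facts.

\begin{itemize}
\item[(A)] Every point of $X$ is the vertex of arbitrarily small open cone neighborhoods. In particular, $X$ is locally connected.
\item[(B)] $X$ is a Baire space.
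\item[(C)] If $U$ is an open cone neighborhood with vertex $p$, then $p$ is in the closure of $H(U)x$ for every $x \in U$.
\end{itemize}

Indeed, by homogeneity every point $p$ is a vertex, and the subcones
$U_r = \{p\} \cup (Y \times (r,\infty))$ form a neighborhood basis at $p$. This gives (A). The sets $K_r = \{p\} \cup (Y \times [r,\infty))$ are compact, so $X$ is locally compact, and (B) follows. For (C), let $x=(y,s)$ and $s'>s$. Take a homeomorphism $\lambda$ of $(0,\infty)$ that fixes $(0,s/2]$ pointwise and sends $s$ to $s'$. The map $(z,t) \mapsto (z,\lambda(t))$, $p \mapsto p$, is a homeomorphism of $U$. It is the identity outside $K_{s/2}$, which is closed in $X$, so it extends to an element of $H(U)$. It sends $x$ to $(y,s')$, and $(y,s') \to p$ as $s' \to \infty$.

The proof of the Theorem rests on three lemmas about a connected open set $W$. Lemma 1 says that the orbits of $H(W)$ in $W$ are dense. Lemma 2 says that there is only one such orbit. Lemma 3 says that no point separates $W$, unless $X$ is a $1$-manifold.

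\begin{lemma}
If $W \subset X$ is connected and open, and $x \in W$, then $H(W)x$ is dense in $W$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be a countable basis of nonempty open sets. For $A,B \in \mathcal{B}$, the set
\[
O(A,B) = \bigcup_{h \in H(A)} h(B)
\]
is open, so its boundary is nowhere dense. By (B), some point $p$ lies in none of these countably many boundaries. We claim that
\begin{equation}\tag{$*$}
\overline{H(N)p} \text{ is a neighborhood of } p \text{ for every open set } N \ni p.
\end{equation}
Choose $A \in \mathcal{B}$ and an open cone neighborhood $U$ with vertex $p$ such that $U \subset A \subset N$. Let $B \in \mathcal{B}$ be contained in $U$. By (C), $p$ is in the closure of $O(A,B)$. It is not in the boundary, so $p \in O(A,B)$; that is, $H(A)p$ meets $B$. As $B$ was arbitrary, $U \subset \overline{H(A)p} \subset \overline{H(N)p}$. This proves $(*)$.

Property $(*)$ is preserved by homeomorphisms of $X$, so every point of $X$ has it. Now the closed set $C = \overline{H(W)x}$ is invariant under $H(W)$. Hence, if $z \in C \cap W$, then $C$ contains $\overline{H(W)z}$, which is a neighborhood of $z$. Thus $C \cap W$ is nonempty, open and closed in $W$, and so it equals $W$.
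\end{proof}

\begin{lemma}
If $W \subset X$ is connected and open, and $x,y \in W$, then $h(x)=y$ for some $h \in H(W)$.
\end{lemma}

\begin{proof}
Call $(f,U,V)$ a \emph{match} if $U$ and $V$ are connected open neighborhoods of $x$ and $y$, respectively, and $f$ is a homeomorphism of $X$ with $f(U)=V$. Given a match, we can make either of its two sets as small as we please.
\begin{itemize}
\item Choose a small connected open set $U'$ with $x \in U' \subset U$. By Lemma 1, some $g \in H(U)$ moves $f^{-1}(y)$ into $U'$. Put $f' = f \circ g^{-1}$ and $V' = f'(U')$.
\item Choose a small connected open set $V'$ with $y \in V' \subset V$. By Lemma 1, some $g \in H(V)$ moves $f(x)$ into $V'$. Put $f' = g \circ f$ and $U' = (f')^{-1}(V')$.
\end{itemize}
In both cases $(f',U',V')$ is a match, $U' \subset U$, $V' \subset V$, and $f'=f$ on $X-U$.

Start with $(f_0,U_0,V_0) = (\id,W,W)$ and alternate the two operations. We obtain matches $(f_n,U_n,V_n)$ such that the $U_n$ and the $V_n$ decrease, their diameters tend to $0$, and $f_{n+1}=f_n$ on $X-U_n$. Since $\bigcap_n U_n = \{x\}$, we may define $h : X \to X$ by
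\[
h(x)=y, \qquad h = f_n \ \text{ on } X-U_n \quad (n \geq 0).
\]
For each $n$, $h$ maps $X-U_n$ bijectively onto $X-V_n$. Since $\bigcap_n V_n = \{y\}$, it follows that $h$ is a bijection and that $h(U_n)=V_n$. This equality makes $h$ continuous at $x$ and $h^{-1}$ continuous at $y$. Near any point other than $x$, $h$ agrees with some $f_n$; near any point other than $y$, $h^{-1}$ agrees with some $f_n^{-1}$. So $h$ is a homeomorphism. Finally, $h=f_0=\id$ on $X-W$.
\end{proof}

\begin{lemma}
Suppose $X$ is not a $1$-manifold. If $W \subset X$ is connected and open, and $p \in W$, then $W-\{p\}$ is connected.
\end{lemma}

\begin{proof}
Let $U \subset W$ be an open cone neighborhood with vertex $p$ and base $Y$. Choose $y \in Y$ and a point $q$ of the ray $R = \{y\} \times (0,\infty)$. The point $y$ is not isolated in $Y$, for otherwise $R$ would be open in $X$, and $X$ would be a $1$-manifold by homogeneity. So $U-R$ is dense in $U$. It is also connected, being a union of half-open arcs that end at $p$. Hence the larger set $U-\{q\}$ is connected. By Lemma 2, $U-\{p\}$ is homeomorphic to $U-\{q\}$, so it too is connected.

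If $W-\{p\}$ were the union of disjoint nonempty open sets $P$ and $Q$, then one of them, say $P$, would contain $U-\{p\}$. The open sets $P \cup U$ and $Q$ would then disconnect $W$.
\end{proof}

\section{The proof of the Theorem}

We use the following result, which is Theorem 3 of \cite{Be}.

\begin{bennett}
A locally compact separable metric space that is strongly locally homogeneous is countable dense homogeneous.
\end{bennett}

\begin{proof}[Proof of the Theorem]
The space $X$ is locally compact and locally connected. By Lemma 2 it is strongly locally homogeneous, so Bennett's Theorem gives the first assertion.

Now let $X$ be connected and not a $1$-manifold. We argue by induction on $n$, the case $n=1$ being homogeneity. Let $p_1,\dots,p_{n+1}$ and $q_1,\dots,q_{n+1}$ be two lists of distinct points, and let $f$ be a homeomorphism of $X$ with $f(p_i)=q_i$ for $i \leq n$. The open set $W = X-\{q_1,\dots,q_n\}$ is connected, by $n$ applications of Lemma 3. It contains $f(p_{n+1})$ and $q_{n+1}$, so by Lemma 2 some $h \in H(W)$ sends the first of these points to the second. Then $h(f(p_i))=q_i$ for all $i \leq n+1$.
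\end{proof}

\section{A question and its answer}

Section 4 of \cite{AB} records a question of that paper's referee: does the Theorem extend to separable complete metric spaces that are not locally compact? The obstacle identified there is the lack of a suitable form of Effros' theorem. Our proof does not meet this obstacle. We adopt the notion of cone proposed in that section.

\begin{definition}
A metric space $X$ is \emph{locally conical in the wide sense} if it is covered by open sets $U$ of the following kind. There are a metric space $Y$, a point $p \in U$ and a continuous map $\phi : Y \times (0,\infty] \to U$ such that
\begin{itemize}
\item $\phi$ restricts to a homeomorphism of $Y \times (0,\infty)$ onto $U-\{p\}$,
\item $\phi(Y \times \{\infty\}) = \{p\}$, and
\item the sets $U_r = \phi(Y \times (r,\infty])$, $r>0$, form a neighborhood basis at $p$.
\end{itemize}
\end{definition}

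The precise form of the Extension is as follows.

\begin{proposition}
Let $X$ be a homogeneous separable metric Baire space that is locally conical in the wide sense. Then $X$ is strongly locally homogeneous. If $X$ is connected and is not a $1$-manifold, it is strongly $n$-homogeneous for every $n \geq 2$. If $X$ is complete, it is countable dense homogeneous.
\end{proposition}

\begin{proof}
Reserve the term \emph{open cone neighborhood} for sets $U$ as in the definition such that every $K_s = \phi(Y \times [s,\infty])$ is closed in $X$. Given any $U$ as in the definition, the closure of $U_r$ in $X$ lies in $U$ for all large $r$. For such $r$ and for $s>r$, the set $K_s$ is closed in $U$ and contained in $U_r$, so it is closed in $X$. Thus $U_r$, reparametrized, is an open cone neighborhood. Together with homogeneity, this gives (A).

Fact (B) is a hypothesis. The proof of (C) is unchanged: the radial map is a homeomorphism of $U$ because it permutes the basic neighborhoods $U_r$ of $p$, and it extends to $X$ because $K_{s/2}$ is closed.

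The proofs of Lemmas 1--3 use the compactness of the bases only through (A), (B) and (C). So these lemmas hold for $X$, as does the induction in Section 3. This proves the first two assertions. The third follows from the known generalization of Bennett's Theorem: every strongly locally homogeneous separable complete metric space is countable dense homogeneous (\cite{BP}; see also \cite[Theorem 4.1]{BR}).
\end{proof}

We do not know whether the first two assertions of the Proposition hold without the Baire hypothesis.

\end{document}
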